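\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}[1]{\langle #1\rangle}

\title[Soliton graphs and the $\kappa$-parameters]{Soliton graphs for the totally positive Grassmannian and their dependence on the $\kappa$-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A KP soliton built from $\Gr(N,M)_{>0}$ depends on real parameters $\kappa_1<\dots<\kappa_M$, and its \emph{soliton graph} is a plabic graph. Karpman and Kodama determined which plabic graphs occur for given $\kappa$ when $N=3$ and $M=6,7$, and left the case $M=8$ open. We prove, for every $M$, that a plabic graph for $\Gr(3,M)_{>0}$ occurs for all $\kappa$ if and only if it contains no \emph{pinwheel}, and we count these graphs. We give explicit inequalities which classify the soliton graphs for $\Gr(3,8)_{>0}$ for each $\kappa$. We also show that any single $\kappa$ realizes an exponentially small fraction of the graphs as $M$ grows. For general $N$, the set of parameters realizing a given graph can have the homotopy type of any set defined by strict integer polynomial inequalities, and deciding whether it is nonempty is $\exists\R$-complete.
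\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

We first recall how soliton graphs give weakly separated collections. We then describe the earlier work and our results.

\subsection{KP solitons and soliton graphs}

Fix $\kappa_1<\dots<\kappa_M$ and an $N\times M$ matrix $A$ whose maximal minors $\Delta_I(A)$ are positive. Put
\[
\theta_i=\kappa_ix+\kappa_i^2y+\omega_i,\qquad \omega_i=\sum_{k=3}^{M-1}\kappa_i^kt_k,
\]
\[
\tau=\sum_{I\in\binom{[M]}{N}}\Delta_I(A)\prod_{i<j\in I}(\kappa_j-\kappa_i)\,\exp\sum_{i\in I}\theta_i .
\]
Then $u=2\partial_x^2\ln\tau$ is a regular solution of the KP equation
\[
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0,\qquad t=t_3,
\]
and $t_4,t_5,\dots$ are the higher times. At large scale its crests follow the corner locus of $\max_I\sum_{i\in I}\theta_i$ in the $xy$-plane. This locus is the \emph{soliton graph} \cite{KW}.

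Call $I$ \emph{dominant} for $(\kappa,\omega)$ if there is a polynomial $q$ of degree at most two such that $\omega_i+q(\kappa_i)$ is positive for $i\in I$ and negative for $i\notin I$. The dominant $N$-sets are the labels of the regions of the soliton graph. Up to adding such a polynomial, every $\omega\in\R^M$ comes from some choice of the times \cite[\S3.1]{KK}. We therefore treat $\omega$ as a free weight vector.

\subsection{Weakly separated collections and realizability}

Two $N$-sets $I,J$ are \emph{weakly separated} if no chord of the $M$-gon with ends in $I\setminus J$ crosses a chord with ends in $J\setminus I$. By a \emph{collection} for $\Gr(N,M)_{>0}$ we always mean a maximal family of pairwise weakly separated $N$-sets. Collections have $N(M-N)+1$ members, and they are exactly the sets of face labels of reduced plabic graphs for $\Gr(N,M)_{>0}$ \cite{OPS}. Dominant sets are weakly separated, since a quadratic changes sign at most twice. For generic $\omega$ the dominant $N$-sets form a collection \cite{KW}.

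\begin{definition}
A collection $\D$ is \emph{realizable at $\kappa$} if all its members are dominant for $(\kappa,\omega)$, for some $\omega$. We write $\K(\D)$ for the set of such $\kappa$.
\end{definition}

Dominance is an open condition, so $\omega$ may be taken generic. The dominant sets do not change under the substitution
\[
\kappa_i\mapsto\frac{a\kappa_i+b}{c\kappa_i+d},\qquad \omega_i\mapsto\frac{\omega_i}{(c\kappa_i+d)^2},\qquad ad-bc\ne0 .
\]
Hence we may rotate or reflect the labels of the $M$-gon. Throughout, we write
\[
\dd{ij}=|\kappa_i-\kappa_j|.
\]

\subsection{Summary of results}

Building on Huang's thesis \cite{H}, Karpman and Kodama \cite{KK} described $\K(\D)$ for $\Gr(3,6)_{>0}$ and $\Gr(3,7)_{>0}$. They found that $30$ of the $34$ collections, and $203$ of the $259$ collections, are realizable at every $\kappa$. For $\Gr(3,8)_{>0}$ they proved that $\K(\D)$ is nonempty, and left its description open. Using a construction of Thomas, they also found collections with $\K(\D)=\emptyset$. Galashin, Postnikov and Williams \cite{GPW} showed that the collections realizable at a given $\kappa$ are the vertices of a polytope, a higher associahedron. Olarte and Santos \cite{OS} studied the related fiber polytopes, which also depend on the polygon.

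In Section \ref{sec:construct}, we introduce a relation $\succ$ on the diagonals of a triangulation, and turn realizability for $N=3$ into a system of inequalities indexed by this relation.

Section \ref{sec:every} contains our main result, Theorem \ref{thm:main}: for all $M$, a collection for $\Gr(3,M)_{>0}$ is realizable at every $\kappa$ if and only if $\succ$ has no cycle. Theorem \ref{thm:count} counts these collections. It recovers the numbers $30$ and $203$, and gives $1484$ for $M=8$. The corresponding notion for triangulations of planar point sets is called stable regularity in \cite{WW}.

In Section \ref{sec:given}, we fix $\kappa$. Theorem \ref{thm:separated} gives a closed-form criterion, for all $M$, when the internal triangles of the triangulation are disjoint. With Theorem \ref{thm:octagon}, it completes the classification for $\Gr(3,8)_{>0}$. In the remaining cases with $M\ge9$ we have the linear system of Section \ref{sec:construct}, but no closed form. Theorem \ref{thm:few} shows that each $\kappa$ realizes an exponentially small fraction of all collections.

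Finally, in Section \ref{sec:universal}, we strengthen Thomas's obstruction to a homotopy equivalence (Theorem \ref{thm:universal}). This transfers Mn\"ev's universality theorem to the sets $\K(\D)$.

\section{Constructing soliton graphs for $\Gr(3,M)_{>0}$}\label{sec:construct}

In this section, we describe the collections for $\Gr(3,M)_{>0}$ by triangulations and binary trees, and choose coordinates on the weights adapted to this description.

\subsection{Tilings and the relation $\succ$}

Let $T$ be a triangulation of the $M$-gon. The \emph{link} of a vertex $v$ is the polygon formed by its neighbors in $T$. When $v$ is fixed, we order these neighbors cyclically from $v+1$ to $v-1$, and denote this order by $<$. A \emph{tiling} $\T$ consists of $T$ and a triangulation $T_v$ of each link. If $v$ has two neighbors, $T_v$ is a single edge. Set
\[
\D(\T)=\bigl\{\{v,a,c\}: v\in[M],\ ac\text{ is an edge of }T_v\bigr\},
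\]
where edges include both sides and diagonals. We use the following facts from \cite[\S\S2.2, 2.3, 5.1]{KK} and \cite[\S4]{G}.
\begin{itemize}
\item[(a)] Tilings are the triangulated plabic tilings for $\Gr(2,M)_{>0}$. Each $\D(\T)$ is a collection for $\Gr(3,M)_{>0}$, and every such collection has this form.
\item[(b)] For generic $\omega$, let $T$ be the projection of the upper hull of the points $(\kappa_i,\kappa_i^2,\omega_i)$. Obtain $T_v$ in the same way from the neighbors of $v$. Then $\D(\T)$ is the family of dominant $3$-sets.
\end{itemize}
In case (b) we say that $\T$ is \emph{realizable at $\kappa$}. We call $\T$ a \emph{lift} of $\D(\T)$. Thus a collection is realizable at $\kappa$ exactly when one of its lifts is.

For each diagonal $vj$ of $T$, there is a unique triangle of $T_v$ of the form $a<j<c$. We call it the \emph{triangle of $j$} at $v$, and write
\[
vj\succ vm\qquad\text{if } a<m<c \text{ and } m\neq j .
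\]
On the diagonals at $v$, this is the ancestor relation of the binary tree dual to $T_v$. Two consecutive diagonals at $v$ are always comparable. A diagonal is a \emph{source} if it is the root at both of its ends, and a \emph{sink} if it is a leaf at both. For $M\ge5$, no diagonal is both.

Let $uv$ be a sink, lying in the triangles $uva$ and $uvc$ of $T$. To \emph{flip} it, replace $uv$ by $ac$, delete the ear with tip $v$ from $T_u$ and the ear with tip $u$ from $T_v$, and attach ears to $T_a$ and $T_c$ along their sides $uv$. This only removes and adds leaves. It does not change $\D(\T)$, because it only affects triples in $\{u,v,a,c\}$, and all four of them are present before and after.

\begin{lemma}\label{lem:lifts}
Any two lifts of a collection differ by flips of sinks. In particular, the diagonals which are not sinks, and the relation $\succ$ among them, depend only on the collection.
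\end{lemma}

\begin{proof}
If $uv$ is not an edge of $T$, every member of $\D(\T)$ containing $u$ and $v$ also contains a common neighbor of them. There are at most two such neighbors. If $uv$ is a diagonal of $T$, it lies in two triangles of $T$. It lies in a further member of $\D(\T)$ exactly when a diagonal of $T_u$ ends at $v$ or a diagonal of $T_v$ ends at $u$, that is, when it is not a sink. So the non-sinks are the diagonals of the polygon that lie in at least three members.

No two sinks lie in a common triangle, since they would be comparable. Hence the non-sinks cut the polygon into triangles and quadrilaterals, and they determine $T$ up to flips of sinks. Finally, $T$ and $\D(\T)$ determine $T_v$: its edges are the pairs $ac$ of neighbors of $v$ with $\{v,a,c\}\in\D(\T)$.
\end{proof}

Call a set of diagonals a \emph{matching} if no two of them cross or share an end.

\begin{lemma}\label{lem:cut}
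Let $M\geq5$ and let $S$ be a matching. Restriction to the pieces cut out by $S$ is a bijection from the tilings in which every member of $S$ is a source to the tuples of tilings of the pieces. The same holds for collections. Every cycle of $\succ$ lies in a single piece.
\end{lemma}

\begin{proof}
At an end of $e\in S$, the tree has root $e$, and its two subtrees are the trees of the two adjacent pieces. This gives the bijection for tilings. It also shows that diagonals in different pieces are incomparable, and a cycle cannot contain a source. The sinks of the tiling are the sinks of the pieces, and flips commute with restriction. The statement for collections now follows from Lemma \ref{lem:lifts}.
\end{proof}

\subsection{Bends}

Fix $\kappa$ and $T$. Every weight vector can be written uniquely as
\[
\omega_i=q(\kappa_i)-\frac12\sum_{uv}\beta_{uv}\,\bigl|(\kappa_i-\kappa_u)(\kappa_i-\kappa_v)\bigr|,
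\]
where $\deg q\le2$ and the sum is over the diagonals of $T$. Indeed, the term for $uv$ is a piecewise affine function on the polygon with a single crease along $uv$. The upper hull gives $T$ exactly when all the \emph{bends} $\beta_{uv}$ are positive.

Fix a vertex $v$ and put $s_i=1/(\kappa_v-\kappa_i)$. These numbers increase along the link. Multiplication by $s^2$ turns the polynomials of degree at most two in $\kappa$ into those in $s$. A diagonal not containing $v$ contributes such a polynomial on the link. Up to these polynomials, $s_i^2\omega_i$ therefore equals $F_v(s_i)$ on the link, where
\[
F_v(s)=-\frac12\sum_j\beta_{vj}\dd{vj}\,|s-s_j| .
\]
For neighbors $a<j<c$ of $v$, let $X_v(a,j,c)$ be the negative of the second divided difference of $F_v$ at $s_a,s_j,s_c$. It is a linear combination, with positive coefficients, of the bends $\beta_{vm}$ with $a<m<c$. Since $s_c-s_a=\dd{ac}/(\dd{va}\dd{vc})$,
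\begin{equation}\label{e:coef}
\text{the coefficient of $\beta_{vj}$ in $X_v(a,j,c)$ is }\ \frac{\dd{vj}\dd{va}\dd{vc}}{\dd{ac}} .
\end{equation}
Given $T_v$, let $X_{v,j}$ be the value of $X_v$ on the triangle of $j$.

\begin{lemma}\label{lem:check}
The weights induce $T_v$ on the link of $v$ if and only if
\begin{equation}\label{e:order}
X_{v,j}>X_{v,m}\qquad\text{whenever } vj\succ vm .
\end{equation}
Suppose that \eqref{e:order} holds. Let $a<j<c$ be the triangle of $j$, and let $j^-,j^+$ be the vertices next to $j$ in the link. Then
\begin{equation}\label{e:bounds}
\beta_{vj}\frac{\dd{vj}\dd{va}\dd{vc}}{\dd{ac}}\ \le\ X_{v,j}\ \le\ \beta_{vj}\frac{\dd{vj}\dd{vj^-}\dd{vj^+}}{\dd{j^-j^+}},
\end{equation}
where for the lower bound we assume that the bends are nonnegative.
\end{lemma}

\begin{proof}
Let $P_j(s)$ be the quadratic interpolating $F_v$ on the triangle of $j$. Its leading coefficient is $-X_{v,j}$. The weights induce $T_v$ when each $P_j$ exceeds $F_v$ at the other vertices of the link, and it suffices to check this across each diagonal of $T_v$. Let $vm$ be a child of $vj$, with triangle $a'<m<c'$. Then
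\[
P_j-P_m=(X_{v,m}-X_{v,j})(s-s_{a'})(s-s_{c'}),
\]
which is positive at $s_m$ exactly when $X_{v,j}>X_{v,m}$.

The lower bound in \eqref{e:bounds} follows from \eqref{e:coef}. For the upper bound, note that $P_j-F_v$ vanishes at $s_j$ and is nonnegative at $s_{j^\pm}$. Its second divided difference at these three points is then nonnegative, so $X_{v,j}\le X_v(j^-,j,j^+)$. Now apply \eqref{e:coef}.
\end{proof}

Let $C_v$ be the open convex cone of positive vectors $(\beta_{vj})_j$ satisfying \eqref{e:order}. Then \emph{$\T$ is realizable at $\kappa$ if and only if there are bends whose restriction to each vertex $v$ lies in $C_v$.}

The bends at $v$ and the numbers $X_{v,j}$ are related by an invertible triangular system. By the upper bound in \eqref{e:bounds}, in the coordinates $X_{v,j}$ the cone $C_v$ is defined by \eqref{e:order} and $X_{v,j}>0$. Also, $X_{v,j}$ involves only data on the triangle of $j$ and below it. So in Lemma \ref{lem:cut}, the pieces of a realizable tiling are realizable at the restricted parameters.

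\section{Collections realizable for every choice of parameters}\label{sec:every}

In this section, we characterize and count the collections for $\Gr(3,M)_{>0}$ that are realizable at every $\kappa$.

\subsection{Pinwheels}

\begin{definition}
A \emph{pinwheel} in a tiling is a convex polygon $v_1v_2\cdots v_r$, with $r\ge3$, whose sides are diagonals of $T$ and satisfy
\[
v_iv_{i+1}\succ v_{i-1}v_i\qquad\text{for all } i \pmod r .
\]
The vertices may be listed in either direction around the polygon.
\end{definition}

No side of a pinwheel is a sink. By Lemma \ref{lem:lifts}, all lifts of a collection have the same pinwheels, so we may speak of the pinwheels of a collection.

\begin{lemma}\label{lem:cycle}
The relation $\succ$ has a cycle if and only if there is a pinwheel.
\end{lemma}

\begin{proof}
A pinwheel is a cycle. Conversely, suppose there is a cycle, and use induction on $M$. If there is a source, cut along it. By Lemma \ref{lem:cut}, one piece contains the cycle, and hence a pinwheel.

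Suppose there is no source. Start at an end of a diagonal, and repeatedly leave the current vertex along its root diagonal. That diagonal is not the root at its other end, so the walk never turns straight back. The first repeated vertex closes a simple cycle of noncrossing diagonals, which bounds a convex polygon. At each of its vertices the outgoing side is the root, so it is a pinwheel.
\end{proof}

\begin{theorem}\label{thm:main}
For every $M$, a collection for $\Gr(3,M)_{>0}$ is realizable at every $\kappa$ if and only if it has no pinwheel. The same holds for tilings.
\end{theorem}

\begin{proof}
Let $\T$ have no pinwheel. By Lemma \ref{lem:cycle}, there are integers $n_e$ with $n_e>n_f$ whenever $e\succ f$. Fix any $\kappa$ and put $\beta_e=R^{n_e}$. As $R\to\infty$, the number $X_{v,j}$ is asymptotic to a positive constant times $R^{n_{vj}}$. Thus \eqref{e:order} holds at all vertices for large $R$, and $\T$ is realizable at $\kappa$.

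Now let $v_1\cdots v_r$ be a pinwheel, and put $e_i=v_iv_{i+1}$. After rotating and reflecting the labels, we may assume that $1=v_1<\dots<v_r$. Let $A_i$ be the nonempty set of vertices cut off from the pinwheel by $e_i$. Put $\varepsilon=1/(16r^3)$, and choose
\[
\kappa_{v_i}=i,\qquad i<\kappa_a<i+\varepsilon\quad\text{for } a\in A_i .
\]
Two parameters in different clusters $\{v_i\}\cup A_i$ are at distance between $1/2$ and $r$.

Suppose that some tiling with this pinwheel is realizable at $\kappa$. We apply \eqref{e:bounds} at $v=v_i$. For $j=v_{i+1}$, the vertex $j^-$ lies in $A_i$, while $j^+$ is a vertex of the pinwheel. Hence
\[
X_{v_i,v_{i+1}}\le 2r^2\varepsilon\,\beta_{e_i}.
\]
Next let $a<v_{i-1}<c$ be the triangle of $v_{i-1}$ at $v_i$. Then $c\in A_{i-1}$. Since $e_i\succ e_{i-1}$, we have $v_{i+1}\le a<v_{i-1}$ in the link, so $a$ is a vertex of the pinwheel. All four distances in the lower bound therefore join different clusters, and
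\[
X_{v_i,v_{i-1}}\ge\frac{\beta_{e_{i-1}}}{8r}.
\]
Now \eqref{e:order} gives $\beta_{e_i}>\beta_{e_{i-1}}$ for every $i$ modulo $r$, which is impossible.

The chosen $\kappa$ depends only on the pinwheel. It therefore excludes all lifts of the collection at once.
\end{proof}

\subsection{Enumeration}

Let $c_M$ be the number of collections for $\Gr(3,M)_{>0}$ that are realizable at every $\kappa$. We count them by inclusion--exclusion over sources, in the manner of Cartier and Foata \cite{CF}.

\begin{theorem}\label{thm:count}
We have $c_3=c_4=1$, and for $M\ge5$,
\[
c_M=\sum_{S}(-1)^{|S|+1}\prod_{P}c_{|P|}.
\]
Here $S$ runs over the nonempty matchings of the $M$-gon, $P$ runs over the pieces cut out by $S$, and $|P|$ is the number of vertices of $P$.
\end{theorem}

\begin{proof}
The sources of a collection form a matching. If there is no pinwheel, this matching is nonempty by Lemma \ref{lem:cycle}, so the sum of $(-1)^{|S|+1}$ over its nonempty subsets $S$ is $1$. By Lemma \ref{lem:cut} and Theorem \ref{thm:main}, the product counts the collections without pinwheels in which every member of $S$ is a source.
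\end{proof}

\begin{example}
Grouping the terms by $|S|$, we get $c_5=5$ and
\begin{align*}
c_6&=(6\cdot5+3)-3=30,\\
c_7&=(7\cdot30+7\cdot5)-(7\cdot5+7)=203,\\
c_8&=(8\cdot203+8\cdot30+4\cdot25)-(12\cdot30+24\cdot5+4)+4=1484 .
\end{align*}
The first two values agree with \cite{KK}. For comparison, $\Gr(3,8)_{>0}$ has $2136$ collections in all; see \cite{E}.
\end{example}

\section{Realizability for a given choice of parameters}\label{sec:given}

We now decide when a tiling with pinwheels is realizable at a given $\kappa$. A triangle of $T$ is called \emph{internal} if its three sides are diagonals.

\subsection{Disjoint internal triangles}

Let $vuw$ be an internal triangle with $vu\succ vw$. Let $vuz$ be the other triangle of $T$ on $vu$, and let $uwc$ be the triangle of $T_v$ on the side $uw$. Define
\[
\mu(v)=\frac{\dd{vc}\dd{wz}}{\dd{uc}\dd{vz}} .
\]

\begin{lemma}\label{lem:ratio}
On $C_v$, the ratio $\beta_{vu}/\beta_{vw}$ takes exactly the values in $(\mu(v),\infty)$.
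\end{lemma}

\begin{proof}
The triangle of $w$ at $v$ is $uwc$, and the vertices next to $u$ in the link are $z$ and $w$. By \eqref{e:order} and \eqref{e:bounds},
\[
\beta_{vw}\frac{\dd{vw}\dd{vu}\dd{vc}}{\dd{uc}}\le X_{v,w}<X_{v,u}\le\beta_{vu}\frac{\dd{vu}\dd{vz}\dd{vw}}{\dd{zw}} .
\]
So the ratio exceeds $\mu(v)$.

Put $X_{v,j}=0$ for $j$ strictly between $w$ and $c$, and $X_{v,j}=1$ otherwise. This point lies in the closure of $C_v$. The bends between $w$ and $c$ vanish, so the first inequality is an equality. The triangles with value $1$ form a polygon and share one interpolating quadratic. Their vertices include $z,u,w$, so the other two inequalities also become equalities. Hence the infimum of the ratio is $\mu(v)$. Bends of the form $R^{n_e}$, with $n_e$ increasing toward the root, show that the ratio is unbounded. Convexity of $C_v$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:separated}
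Suppose that no two internal triangles of $T$ share a vertex. Then every pinwheel is a triangle, and $\T$ is realizable at $\kappa$ if and only if
\[
\mu(v_1)\mu(v_2)\mu(v_3)<1\qquad\text{for every pinwheel } v_1v_2v_3 .
\]
\end{theorem}

\begin{proof}
Any polygon bounded by diagonals of $T$ is a union of internal triangles. This proves the first claim. It also shows that the internal triangles generate the cycle space of the graph of diagonals.

Choose $\beta^v\in C_v$ separately at each vertex. These vectors can be rescaled to agree on every diagonal if and only if, for every internal triangle $v_1v_2v_3$, the three ratios
\[
\beta^{v_i}_{v_iv_{i+1}}\big/\beta^{v_i}_{v_{i-1}v_i}
\]
have product $1$. Each vertex lies in at most one internal triangle, so all these ratios can be chosen independently. By Lemma \ref{lem:ratio}, each ranges over $(\mu(v_i),\infty)$ or over $(0,1/\mu(v_i))$. If both kinds of interval occur in a triangle, the product takes every positive value. Otherwise the triangle is a pinwheel, and the product can be $1$ exactly when $\mu(v_1)\mu(v_2)\mu(v_3)<1$.
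\end{proof}

\begin{example}\label{ex:hexagon}
In the hexagon, the pinwheel $15\succ35\succ13\succ15$ is realizable exactly when
\[
\dd{16}\dd{23}\dd{45}<\dd{12}\dd{34}\dd{56},
\]
and the reversed pinwheel exactly when the opposite inequality holds. Equality means that the three long diagonals are concurrent. This is the degenerate case found in \cite[\S4]{KK}; see also the regular hexagon in \cite[\S2]{OS}.
\end{example}

\subsection{Results for $\Gr(3,8)_{>0}$}

Up to rotation, only one triangulation of the octagon has more than one internal triangle. Its diagonals are
\begin{equation}\label{e:T}
13,\quad35,\quad57,\quad17,\quad15 .
\end{equation}
Normalize $\beta_{15}=1$, and record the other four bends as two points of the open positive quadrant,
\[
(x,y)=\Bigl(\beta_{13}\frac{\dd{23}}{\dd{25}},\ \beta_{17}\frac{\dd{78}}{\dd{58}}\Bigr),\qquad
(x',y')=\Bigl(\beta_{35}\frac{\dd{34}}{\dd{14}},\ \beta_{57}\frac{\dd{67}}{\dd{16}}\Bigr).
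\]
By \eqref{e:coef} at the vertices $3$ and $7$, the weights give $13\succ35$ exactly when $x>x'$, and $17\succ57$ exactly when $y>y'$.

To describe the conditions at the vertex $1$, put
\begin{gather*}
\xi=\frac{\dd{17}\dd{23}}{\dd{12}\dd{37}},\qquad
\eta=\frac{\dd{13}\dd{78}}{\dd{18}\dd{37}},\qquad
a=\frac{\dd{18}\dd{23}}{\dd{12}\dd{38}},\qquad
b=\frac{\dd{12}\dd{78}}{\dd{18}\dd{27}},\\
m=\frac{\dd{12}\dd{25}\dd{38}\dd{78}}{\dd{18}\dd{23}\dd{27}\dd{58}} .
\end{gather*}
The three-term Pl\"ucker relations give $a<\xi$ and $b<\eta$. Thus the affine functions
\[
f(y)=a+\frac{\xi-a}{\eta}\,y,\qquad g(x)=b+\frac{\eta-b}{\xi}\,x,\qquad h(x)=\eta+m(x-\xi)
\]
are increasing.

\begin{lemma}\label{lem:regions}
The five triangulations of the link of $1$ correspond to the following regions of the open positive quadrant:
\[
\begin{array}{lll}
\mathrm{I}:&15\succ13,\ 15\succ17,&x<f(y),\ y<g(x);\\
\mathrm{II}:&13\succ15\succ17,&x>f(y),\ y<\eta;\\
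\mathrm{III}:&13\succ17\succ15,&\eta<y<h(x);\\
\mathrm{IV}:&17\succ13\succ15,&x>\xi,\ y>h(x);\\
\mathrm{V}:&17\succ15\succ13,&x<\xi,\ y>g(x).
\end{array}
\]
\end{lemma}

\begin{proof}
The link is $2,3,5,7,8$. Each diagonal of $T_1$ imposes a linear inequality. It becomes an equality when $F_1$ agrees with a quadratic on the four vertices around that diagonal. By \eqref{e:coef}, this happens for $\{2,3,5,7\}$ when $x=\xi$, and for $\{3,5,7,8\}$ when $y=\eta$. So all five boundary lines pass through $(\xi,\eta)$.

For $\{2,3,5,8\}$, put $\beta_{17}=0$. The equation $X_1(2,3,5)=X_1(3,5,8)$ then gives $x=a$, so the line is $x=f(y)$. Symmetrically, $\{2,5,7,8\}$ gives $y=g(x)$. For $\{2,3,7,8\}$, the direction of the line is found by putting $\beta_{15}=0$ in $X_1(2,3,7)=X_1(3,7,8)$. This gives $\beta_{13}\dd{12}/\dd{27}=\beta_{17}\dd{18}/\dd{38}$, so the slope is $m$. The sides of these lines are read off from \eqref{e:order}.
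\end{proof}

The vertex $5$ is treated by applying the reflection $(1\,5)(2\,4)(6\,8)$ to all indices. We mark the resulting constants, functions and regions with primes.

\begin{theorem}\label{thm:octagon}
Let $\T$ be a tiling with diagonals \eqref{e:T} which has a pinwheel. Up to the reflections in the axes $15$ and $37$, we have $13\succ35$, and $\T$ appears in the table below. It is realizable at $\kappa$ if and only if the condition in the last column holds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\text{at }1&\text{at }5&\text{at }7&\text{condition}\\ \hline
\mathrm{I},\mathrm{V}&\mathrm{II}'&17\succ57&\xi>a'\\
\mathrm{I}&\mathrm{III}',\mathrm{IV}'&17\succ57&\xi>\xi'\text{ and }\eta>\eta'\\
\mathrm{V}&\mathrm{III}',\mathrm{IV}'&17\succ57&\xi>\xi'\\
\mathrm{I},\mathrm{V}&\mathrm{IV}'&57\succ17&\xi>\xi'\\
\mathrm{I}&\mathrm{II}'&57\succ17&a>a'\text{ or }f(t)>f'(t),\ \ t=\min(\eta,\eta')\\
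\mathrm{V}&\mathrm{II}'&57\succ17&\xi>f'(\eta)\text{ if }\eta\le\eta';\ \ g(\xi')<\eta'\text{ if }\eta>\eta'\\
\mathrm{I}&\mathrm{III}'&57\succ17&\xi>\xi'\text{ and }\bigl(f(\eta')>\xi'\text{ or }\eta<h'(\xi)\bigr)\\
\mathrm{V}&\mathrm{III}'&57\succ17&\xi>\xi'\text{ and }\bigl(g(\xi')<\eta'\text{ or }\eta<h'(\xi)\bigr)\\
\mathrm{IV}&\mathrm{III}'&57\succ17&m<m'\text{ or }h(t)<h'(t),\ \ t=\max(\xi,\xi')
\end{array}
\]
\end{theorem}

\begin{proof}
A pinwheel is supported on $135$, $157$ or $1357$. If there is a triangular one, we may assume that it is $13\succ35\succ15\succ13$. The region at $1$ is then I or V, and the region at $5$ is II$'$, III$'$ or IV$'$. These cases are the first eight rows. Otherwise we may assume that $17\succ13\succ35\succ57\succ17$. The regions are then IV or V, and II$'$ or III$'$. Both V and II$'$ would create a triangular pinwheel, which leaves the last row.

Let $Z$ be the set of points $(x,y)$ for which the region at $5$ contains a point $(x',y')$ with $x'<x$ and with the required sign of $y-y'$. By Lemma \ref{lem:regions}, $Z$ is as follows.
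\[
\begin{array}{c|c|c}
&y>y'&y<y'\\ \hline
\mathrm{II}'&x>a'&x>f'(y),\ y<\eta'\\
\mathrm{III}'&x>\xi',\ y>\eta'&x>\xi',\ y<h'(x)\\
\mathrm{IV}'&x>\xi',\ y>\eta'&x>\xi'
\end{array}
\]
The tiling is realizable exactly when $Z$ meets the region at $1$. On both I and V the supremum of $x$ is $\xi$. Region I has $(\xi,\eta)$ as its upper right corner, while V is unbounded above. This gives the first four rows.

In each remaining row, we need an affine function to be positive somewhere on an interval, and we test it at the ends.

\emph{Row 5.} We need $f(y)>f'(y)$ for some $0<y<\min(\eta,\eta')$.

\emph{Row 6.} We need $x>f'(g(x))$ for some $0<x<\xi$ with $g(x)<\eta'$. The inequality fails at $x=0$, so only the right end matters. This end is $\xi$ if $\eta\le\eta'$. Otherwise it is $g^{-1}(\eta')$, which exceeds $f'(\eta')=\xi'$ exactly when $g(\xi')<\eta'$.

\emph{Row 7.} We need $f^{-1}(x)<h'(x)$ for some $\xi'<x<\xi$. The lower boundary of I also includes part of the axis $y=0$, but this adds no condition, since $h'>0$ on this interval.

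\emph{Row 8.} We need $g(x)<h'(x)$ for some $\xi'<x<\xi$.

\emph{Row 9.} We need $h(x)<h'(x)$ for some $x>\max(\xi,\xi')$.

In each case, testing the ends gives the stated condition.
\end{proof}

\begin{corollary}
A collection for $\Gr(3,8)_{>0}$ is realizable at $\kappa$ if and only if it is one of the $1484$ collections without a pinwheel, or one of its lifts satisfies the condition of Theorem \ref{thm:separated} or Theorem \ref{thm:octagon}.
\end{corollary}

The lifts are obtained from any one of them by flipping sinks, so this describes $\K(\D)$ explicitly for all $2136$ collections. The last row of the table shows that triangular pinwheels alone would not suffice in Theorem \ref{thm:main}.

\subsection{Large polygons}

For $M=6$ and $7$, a generic $\kappa$ realizes most collections. We show that this fails for large $M$, using a pattern-insertion argument of the kind found in \cite{BGR}. Let $w_M$ be the number of all collections for $\Gr(3,M)_{>0}$.

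\begin{theorem}\label{thm:few}
There is $\delta>0$ such that, for all large $M$ and every $\kappa$, at most $e^{-\delta M}w_M$ collections for $\Gr(3,M)_{>0}$ are realizable at $\kappa$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:cut} gives $w_{k+l-2}\ge w_kw_l$. Bounding the number of tilings by a product of Catalan numbers gives $w_M\le64^M$. By Fekete's lemma, there is $\gamma\ge1$ with $w_M\le\gamma^M$ and $w_M=\gamma^{M+o(M)}$.

A \emph{rotor} of a collection is a hexagon which is cut off by a source and whose restricted collection has a pinwheel. Such a hexagon has no source in its interior, so distinct rotors do not overlap. By Lemma \ref{lem:cut}, their pinwheels can be reversed independently, and this does not change the set of rotors. The collections with $r$ rotors thus fall into classes of size $2^r$. By Example \ref{ex:hexagon}, at most one member of each class is realizable at $\kappa$.

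Put $\varepsilon=1/(24\gamma^4)$ and $j=\lfloor\varepsilon M\rfloor$. Let $B$ be the set of collections with at most $j$ rotors. Given a member of $B$, choose $j$ of the sides $\{2i-1,2i\}$. Attach a fixed hexagon with a pinwheel along each of them, making that side a source. This gives a collection on $M+4j$ vertices. Each of its rotors is an old rotor or an attached one, so it has at most $2j$ rotors. Knowing which were attached recovers the original collection and the chosen sides. Hence
\[
|B|\binom{\lfloor M/2\rfloor}{j}\le4^j\gamma^{M+4j}.
\]
The binomial coefficient is at least $(3\varepsilon)^{-j}$, so $|B|\le2^{-j}\gamma^M$. The number of collections realizable at $\kappa$ is therefore at most
\[
2^{-j}(\gamma^M+w_M)=2^{-\varepsilon M+o(M)}w_M. \qedhere
\]
\end{proof}

\section{Universality of the parameter sets}\label{sec:universal}

In this section, we allow $N$ to grow. Thomas observed that realizing a certain plabic graph stretches a pseudoline arrangement \cite[\S6]{KK}. We prove that, for a suitable coloring of his graph, the two realization spaces are homotopy equivalent.

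\subsection{Combinatorial background}

Let $L$ be a simple arrangement of $N$ oriented affine pseudolines. Together with the line at infinity, it is a uniform oriented matroid of rank $3$ \cite{BLSWZ}. After relabeling and reorienting, we may assume that its chirotope is positive on $(k,l,\infty)$ for all $k<l$.

Let $\mathcal R(L)$ be the space of its realizations by affine functions $\ell_1,\dots,\ell_N$ on $\R^2$ with unit gradients $n_k$ and with $n_1=(1,0)$. In particular, $\det(n_k,n_l)>0$ for $k<l$. This space differs from the usual realization space only by contractible factors. We use two theorems.
\begin{itemize}
\item[(a)] If $V\subset\R^d$ is defined by finitely many strict polynomial inequalities with integer coefficients, then $\mathcal R(L)$ is homotopy equivalent to $V$ for some $L$ \cite{M}, \cite[\S8.6]{BLSWZ}.
\item[(b)] Deciding whether $\mathcal R(L)$ is nonempty is complete for $\exists\R$, the existential theory of the reals \cite{M,Sh,Sc}.
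\end{itemize}

Put $M=2N$ and $\bar k=k+N$. For a region of $L$ with sign vector $\sigma$, let
\[
I_\sigma=\{k:\sigma_k=+\}\cup\{\bar k:\sigma_k=-\}.
\]
For $k<l$, take a region at the crossing of the pseudolines $k$ and $l$. Let $I_{kl}$ contain both $k$ and $\bar k$, contain neither $l$ nor $\bar l$, and agree with $I_\sigma$ elsewhere. Let $\D(L)$ consist of all the sets $I_\sigma$ and $I_{kl}$. It has $N^2+1$ members, so it is a collection whenever they are dominant. We define $\K(\D(L))$ as before.

\subsection{The homotopy equivalence}

\begin{theorem}\label{thm:universal}
The spaces $\K(\D(L))$ and $\mathcal R(L)$ are homotopy equivalent.
\end{theorem}

\begin{proof}
Dividing the weights and the quadratics by $1+\kappa_i^2$ replaces the parabola by the unit circle. We may then work with points $p_1,\dots,p_M$ in counterclockwise order on the circle, and with the functions $\theta_i(z)=p_i\cdot z+\omega_i$. A set is dominant if it indexes the $N$ strictly largest values at some $z\in\R^2$. Write
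\[
\theta_k=g_k+r_k\ell_k,\qquad\theta_{\bar k}=g_k-r_k\ell_k,
\]
where $\ell_k$ has unit gradient $n_k$ and $r_k>0$. Then $g_k$ is an affine function with $\nabla g_k\perp n_k$, and $r_k^2=1-|\nabla g_k|^2$.

Let $W$ be the space of pairs $(p,\omega)$ with $n_1=(1,0)$ for which all members of $\D(L)$ are dominant. Forgetting $\omega$ has convex fibers, and dominance is an open condition. By a partition of unity, $W$ is homotopy equivalent to its image, which is the space of realizing configurations $p$ up to rotation. The set $\K(\D(L))$ is an interval bundle over that same space. So it suffices to compare $W$ with $\mathcal R(L)$.

\emph{Step 1: the lines realize $L$.} Take a point of $W$. The chords $p_kp_{\bar k}$ cross pairwise, so $\det(n_k,n_l)>0$ for $k<l$. The set $I_\sigma$ is dominant exactly when there are $z$ and $\rho$ with
\begin{equation}\label{e:region}
\sigma_jr_j\ell_j(z)>|g_j(z)-\rho|\qquad\text{for all }j .
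\end{equation}
So every sign vector of a region of $L$ occurs for the lines $\ell_j=0$. This is already the maximal possible number of regions. Since the regions determine the oriented matroid, $\ell\in\mathcal R(L)$.

\emph{Step 2: the crossings.} Let $z_{kl}$ be the crossing of the lines $k<l$. We claim that $I_{kl}$ is dominant at $z_{kl}$ itself. Equivalently, for some $\rho$,
\begin{equation}\label{e:crossing}
g_k(z_{kl})>\rho>g_l(z_{kl}),\qquad r_j|\ell_j(z_{kl})|>|g_j(z_{kl})-\rho|\quad(j\ne k,l).
\end{equation}
Assume first that the constant terms of the $g_j$ are generic. The only ties at $z_{kl}$ are then $\theta_k=\theta_{\bar k}$ and $\theta_l=\theta_{\bar l}$.

Suppose that one of these ties, say the first, is between the $N$th and $(N+1)$st largest values. Moving $z$ slightly gives two dominant sets $J\cup\{k\}$ and $J\cup\{\bar k\}$, where $J$ contains both or neither of $l,\bar l$. By maximality they belong to $\D(L)$, and they have the form $I_{ab}$ with the same pair $a<b$. This is impossible, since they are distinct. Hence the $N$ largest values at $z_{kl}$ form a dominant set. It separates neither $k$ from $\bar k$ nor $l$ from $\bar l$, so it is $I_{kl}$.

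To remove the genericity assumption, fix $\ell$ and the gradients of the $g_j$. The constant terms for which \eqref{e:crossing} can be solved form a convex set. It contains a dense subset of the open set of constant terms allowed by $W$, and so contains that whole open set.

\emph{Step 3: scaling.} Let $Y$ be the space of pairs $(\ell,g)$ with $\ell\in\mathcal R(L)$, with $\nabla g_k\perp n_k$, and with $g_k(z_{kl})>g_l(z_{kl})$ for all $k<l$. By Steps 1 and 2, $W$ is an open subset of $Y$.

If $(\ell,g)\in W$ and $0<t\le1$, then $(\ell,tg)\in W$. Indeed, the $r_j$ do not decrease, so \eqref{e:region} and \eqref{e:crossing} remain true with $t\rho$ in place of $\rho$. The chords keep their directions, and their crossing points are multiplied by $t$. They therefore still cross inside the disk, and the cyclic order of the $p_i$ is preserved.

Conversely, if $(\ell,g)\in Y$, then $(\ell,tg)\in W$ for small $t>0$. As $t\to0$, we have $r_j\to1$, and the $p_i$ tend to $n_1,\dots,n_N,-n_1,\dots,-n_N$, which are in counterclockwise order. Condition \eqref{e:region} holds at a fixed point of each region with $\rho=0$. Condition \eqref{e:crossing} holds with $\rho$ the average of $tg_k(z_{kl})$ and $tg_l(z_{kl})$.

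A partition of unity now gives a continuous function $t:Y\to(0,1]$ with $(\ell,t(\ell,g)g)\in W$. Scaling by this function is a homotopy inverse to the inclusion $W\subset Y$. Finally, the projection $Y\to\mathcal R(L)$ has convex fibers, and it has the section given by the constant functions $g_k=-k$. So it is a homotopy equivalence as well.
\end{proof}

\begin{corollary}
Let $V\subset\R^d$ be a nonempty set defined by finitely many strict polynomial inequalities with integer coefficients. Then, for some $N$, there is a collection $\D$ for $\Gr(N,2N)_{>0}$ with $\K(\D)$ homotopy equivalent to $V$. Moreover, deciding whether a given collection is realizable at some $\kappa$ is $\exists\R$-complete.
\end{corollary}

\begin{proof}
The first claim follows from (a) and Theorem \ref{thm:universal}. Realizability is a system of strict polynomial inequalities in $\kappa$, $\omega$ and one quadratic for each member of $\D$. Hence the problem lies in $\exists\R$.

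For hardness, compute $\D(L)$ from $L$ in polynomial time and test it for weak separation. If it passes, output it. If it fails, then $\mathcal R(L)$ is empty, and we output the non-realizable collection of \cite[\S6]{KK}. By Theorem \ref{thm:universal}, this is a reduction from the problem in (b).
\end{proof}

In particular, $\K(\D)$ can be disconnected. We do not know whether this can happen when $N=3$.

\end{document}
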